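\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newcommand{\Aut}{\mathop{\rm Aut}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hspace*{\fill}$\Box$\medskip}
\begin{document}
\title{Bounds of automorphism groups of\\ simply connected surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Xiao \cite{X2} proved that a minimal surface of general type has at most $1764K^2$ automorphisms. The surfaces which attain his bound are built from Hurwitz curves and have infinite fundamental group. Much smaller bounds are known when the group preserves a pencil of a special kind. Chen \cite{C1} obtained $48(K^2+8)$ for genus 2 fibrations over $\PP^1$ with $K^2\ge33$, and hyperelliptic and cyclic covering fibrations were treated in \cite{Ar,C2,Ak}. For simply connected surfaces as a whole, we know of no earlier improvement on Xiao's constant. In this paper we find the best bound for them when $K^2$ is large. It is Chen's bound, although no pencil is assumed to exist.

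All surfaces are complex and projective. The algebraic fundamental group $\pi_1^{\rm alg}$ is the profinite completion of the topological one.

\begin{Definition}
For an even integer $n\ge6$, let $\Sigma_n$ and $\Sigma'_n$ be the minimal models of the surfaces
$$y^2=x(x^4-1)(t^n-1)\qquad\mbox{and}\qquad y^2=x(x^4-1)\,t\,(t^n-1).$$
\end{Definition}

These surfaces are simply connected, with $K^2=2n-8$ and $2n-4$ respectively. We prove two theorems.

\begin{Theorem}\label{T1}
There is a constant $k_0$ with the following property. If $X$ is a minimal surface of general type with $\pi_1^{\rm alg}(X)$ finite and $K_X^2\ge k_0$, then
$$|\Aut(X)|\le48(K_X^2+8).$$
Equality holds if and only if $X$ is one of the surfaces $\Sigma_n$.
\end{Theorem}

\begin{Theorem}\label{T2}
There are constants $c_0<48$ and $k_0$ such that every minimal surface $X$ of general type with $\pi_1^{\rm alg}(X)$ finite and $K_X^2\ge k_0$ satisfies one of the following:
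$$\begin{array}{lll}
|\Aut(X)|\le c_0K_X^2;&&\\
|\Aut(X)|=48(K_X^2+8),&\quad&X\cong\Sigma_n;\\
|\Aut(X)|=48(K_X^2+4),&&X\cong\Sigma'_n.
\end{array}$$
\end{Theorem}

Thus, apart from finitely many deformation families, a surface with more than $48(K^2+8)$ automorphisms has \'etale covers of arbitrarily large degree. The proof uses a limit argument and gives no value for $k_0$ or $c_0$. Some restriction on $K^2$ is necessary (Example \ref{E2}).

Theorem \ref{T1} follows from Theorem \ref{T2}. In Section 1 we take a sequence of surfaces with many automorphisms and construct a limit $\Gamma$ of the groups, together with a log canonical limit of the quotients. Section 2 studies the boundary curves of this limit and shows that $\Gamma$ is virtually abelian. Section 3 bounds the groups which preserve a pencil. In Section 4 we find an invariant pencil and finish the proof. Section 5 contains the examples.

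The boundedness theorem behind the limit is due to Alexeev and to Hacon, McKernan and Xu. Lowering a boundary coefficient in order to bound a volume is a method of Koll\'ar \cite{K1}. We combine it with the ideas of Nori \cite{N} on fundamental groups.

\section{Preliminaries}

We use freely the minimal model program for log surfaces, the different, and inversion of adjunction \cite{F,K2}. A curve is called {\it big} if it supports a divisor of positive self-intersection. The following three results will be quoted.

\begin{Theorem}[{\cite{Al}; \cite[Theorems 1.4, 3.1]{HMX}}]\label{bdd}
There are finitely many families of pairs $(Z,B)$, each having simple normal crossings over a smooth connected base, with the following property. If $X$ is a minimal surface of general type and $G\subseteq\Aut(X)$ has $|G|\ge K_X^2$, then $X\to X/G$ is birational to a Galois cover of some $Z$ which is unramified outside $B$.
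\end{Theorem}

\begin{Theorem}[{Nori \cite[\S2]{N}}]\label{nori}
Let $T$ be a connected big curve on a smooth surface $V$, let $\cal N$ be a connected neighbourhood of $T$, and let $R$ be any curve. Then $\pi_1({\cal N}-R)\to\pi_1(V-R)$ is surjective.
\end{Theorem}

\begin{Theorem}[Xiao \cite{X1}, Tan \cite{T}]\label{slope}
Let $f$ be a relatively minimal fibration of genus $g\ge2$, with relative canonical divisor $K_f$. Put $e_F=\chi_{\rm top}(F)+2g-2$ for each fiber $F$. Then
$$K_f^2\ge\frac{g-1}{2g+1}\sum_Fe_F.$$
If $\tilde f$ is a semistable model of $f$ after a base change of degree $d$, then $K_f^2\ge K_{\tilde f}^2/d$.
\end{Theorem}

The first inequality is the slope inequality, rewritten by Noether's formula.

An {\it extremal sequence} consists of minimal surfaces $X_i$ of general type and groups $G_i\subseteq\Aut(X_i)$ such that
$$\pi_1^{\rm alg}(X_i)=1,\qquad K_{X_i}^2\to\infty,\qquad\limsup K_{X_i}^2/|G_i|\le1/48.$$
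We fix one, and pass to subsequences when necessary. By Theorem \ref{bdd} we may assume that all quotients belong to one family. A cover of one member can be carried along the family, together with a toric resolution. So, after deforming the $X_i$ equivariantly, they are all given by surjections
$$\rho_i:\Pi=\pi_1(Z-B)\longrightarrow G_i$$
for a single pair $(Z,B)$. This changes neither $K^2$ nor $\pi_1^{\rm alg}$. Note that $q(Z)=0$.

By a diagonal argument, each element of $\Pi$ lies in $\ker\rho_i$ either for all large $i$ or for no large $i$. Let $\Gamma$ be the quotient of $\Pi$ by the elements of the first kind. Any finite set of equations and inequations in $\Gamma$ holds in $G_i$ for large $i$. If the $G_i$ have abelian subgroups of bounded index, then $\Gamma$ is virtually abelian, because $\Pi$ has only finitely many subgroups of each index.

Let $C$ be an irreducible curve on a normal birational model of $Z$. We write $\mu_C\in\Gamma$ for a meridian of $C$, and $e(C)\le\infty$ for its order. For a point or a connected curve $T$, let $\Gamma_T\subseteq\Gamma$ be the image of the fundamental group of a small neighbourhood of $T$, with the branch locus and the singular points removed.

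\begin{Lemma}\label{model}
There is a normal surface $W$, birational to $Z$, on which
$$\Delta=\sum_C\Bigl(1-\frac1{e(C)}\Bigr)C,\qquad D=K_W+\Delta$$
have the following properties.

(1) $(W,\Delta)$ is log canonical, $(W,\Delta-\lfloor\Delta\rfloor)$ is klt, and every divisor of log discrepancy $0$ has $e=\infty$.

(2) $D$ is nef, and $v=D^2$ satisfies $0<v\le1/48$.

(3) The curves with $DC=0$ make up connected components $\Theta$ of $\lfloor\Delta\rfloor$. Near each $\Theta$, the surface $W$ is the quotient of the minimal resolution of a simple elliptic or cusp singularity by a cyclic group of order $I\in\{1,2,3,4,6\}$. There $ID$ and $I\Theta$ are Cartier, $\Theta^2\le-1/I$, and $\Theta C\le0$ for $C\subseteq\Theta$. In the cusp case $I\le2$.
\end{Lemma}

\pf At a node of $B$ the local fundamental group is $\ZZ^2$, and toric divisors correspond to rays of the positive quadrant. Let $L$ and $L_i$ be the kernels of $\ZZ^2\to\Gamma$ and $\ZZ^2\to G_i$. Extract the rays through the vertices of the convex hull of the nonzero points of $L$ in the quadrant. Do this at every node, and give each curve the coefficient $1-1/e$. We get a log canonical toroidal pair $(Z',\Delta')$. Its log discrepancy function is at least 1 at the nonzero points of $L$. In particular its divisors of log discrepancy 0 have $e=\infty$.

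For large $i$, the ramification indices of $X_i$ over the curves of $Z'$ are at most $e$. So $K_{Z'}+\Delta'$ is big. For small $\eta>0$, let $A_\eta$ be the log discrepancy function of $\Delta_\eta=\Delta'-\eta\lfloor\Delta'\rfloor$. Only finitely many nonzero lattice points have $A_\eta<1$, and none lies in $L$. Hence none lies in $L_i$ for large $i$. This says that pluricanonical forms of $(Z',\Delta_\eta)$ pull back to regular forms on a toric resolution of the cover. Therefore $K_{X_i}^2\ge|G_i|\,{\rm vol}(K_{Z'}+\Delta_\eta)$. Letting $i\to\infty$ and then $\eta\to0$, we get ${\rm vol}(K_{Z'}+\Delta')\le1/48$.

Pass to the log canonical model. Consider a non-klt point which is not on the reduced boundary. Its index one cover is Gorenstein and strictly log canonical, so it is simple elliptic or a cusp. Replace the point by the quotient of the minimal resolution of this cover. The covering group acts faithfully on the residue of the canonical generator along the exceptional curve. This gives the values of $I$ and the other assertions of (3). The resulting surface is $W$. \eop

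We call $\lfloor\Delta\rfloor$ the {\it boundary}, and the other components of $\Delta$ {\it mirrors}. A curve $\Theta$ coming from a cusp is a {\it cusp cycle}. Near a point $w$, the pair $(W,\Delta)$ is the quotient by a finite group $G_w$ of $\CC^2$ with at most two coordinate axes as boundary.
\begin{itemize}
\item If there is no axis, $\Gamma_w$ is finite.
\item If there is one axis, with image $S$, then $G_w$ is cyclic of order $km$. Here $k$ is the order of the cyclic quotient singularity $w$, and $m$ is the value of $e$ on the mirror through $w$, or 1 if there is none. The group $\Gamma_w$ is abelian and contains $\langle\mu_S\rangle$ with finite index. Define $\lambda:\Gamma_w\to\QQ$ by $\lambda(\mu_S)=1$. For a divisor $C$ over $w$, the number $\lambda(\mu_C)$ is its multiplicity in the pull-back of $S$. So $e(C)=\infty$.
\item If there are two axes, we call $w$ a {\it corner}. Their meridians commute and generate a subgroup of finite index in $\Gamma_w$.
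\end{itemize}
On a branch which meets the boundary at $w$ and is not contained in it, a small loop around $w$ has infinite order. At a corner this follows from Lemma \ref{model}(1).

For an irreducible curve $C$ with normalization $C^\nu$, adjunction gives
\begin{equation}\label{adj}
\epsilon(C):=DC+\frac{C^2}{e(C)}=2g(C^\nu)-2+\sum_{w\in C^\nu}d_w.
\end{equation}
Each $d_w$ is either $1-1/p$ with $p$ a positive integer, or at least 1. The points with $d_w>0$ are {\it special}. A rational curve whose nonzero $d_w$ are $1-1/p_j$, with $p_j\le\infty$, has {\it type} $(p_1,p_2,\dots)$. For a boundary curve the finite entries are the numbers $km$ above, and the infinite entries come from corners.

An element of $\Gamma$ is {\it almost central} if some nonzero power of it has finitely many conjugates.

\begin{Lemma}\label{central}
If the meridians of all boundary curves are almost central, then $\Gamma$ is virtually abelian.
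\end{Lemma}

\pf By the description of the groups $\Gamma_w$, the meridians of all components of $B$ are almost central. The conjugates of suitable powers of them generate a finitely generated normal subgroup whose center $A$ has finite index. Let $\Lambda_\alpha\cong\ZZ$ or $\ZZ^2$ be the local fundamental groups at the components and nodes of $B$. For some $M>0$, the group $A$ contains the images of all $M\Lambda_\alpha$. So for large $i$ their images in $G_i$ lie in an abelian normal subgroup $A_i$.

Let $L_{i\alpha}$ be the kernel of $\Lambda_\alpha\to G_i$. As $\pi_1^{\rm alg}(X_i)=1$, the group $G_i$ is the profinite completion of $\Pi/\langle\!\langle L_{i\alpha}\rangle\!\rangle$. Hence $\Pi/\langle\!\langle L_{i\alpha}+M\Lambda_\alpha\rangle\!\rangle$ has finite profinite completion, and this maps onto $G_i/A_i$. There are only finitely many possibilities for the subgroups $L_{i\alpha}+M\Lambda_\alpha$. So $|G_i/A_i|$ is bounded. \eop

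\begin{Lemma}\label{three}
If $W$ has a $\PP^1$-fibration whose general fiber meets $\Delta$ in exactly three points, then $\Gamma$ is virtually abelian.
\end{Lemma}

\pf For large $i$, the induced pencil on $X_i$ consists of covers of $\PP^1$ with three branch points, so it is isotrivial. Thus $X_i$ is birational to $(F_1\times F_2)/J$, where $J$ acts faithfully on both curves and $F_1$ is the fiber. The group $G_i$ lifts to $\tilde G\subseteq\Aut(F_1)\times\Aut(F_2)$ with $\tilde G/J=G_i$. Put $K_j=\tilde G\cap\Aut(F_j)$. Then $\tilde G$ permutes the three branch points on $F_1/K_1=\PP^1$, so $K_1\times K_2$ has index at most 6.

The normal subgroups $K_j$ and $J$ meet trivially, so they commute. Also $F_j/J=\PP^1$, since $q(X_i)=0$. Hence $K_j$ is a central extension of a finite subgroup of ${\rm PGL}_2(\CC)$, and has an abelian subgroup of index at most 12. \eop

Let $\gamma$ be the meridian of a boundary curve $S$. A connected curve $T\supseteq S$ on a normal model is {\it thin} if $\Gamma_T$ commensurates $\langle\gamma\rangle$, and each $\Gamma_w$, $w\in T$, has a subgroup of finite index which centralizes a nonzero power of $\gamma$. By van Kampen's theorem, $T$ is thin if at each $w\in T$ the meridians of the branches of $T$ have a common power which generates an infinite normal subgroup of $\Gamma_w$.

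\begin{Lemma}\label{thin}
If $S$ lies in a curve which is thin and big, then $\gamma$ is almost central.
\end{Lemma}

\pf Let $T$ be this curve. Theorem \ref{nori}, applied on a resolution, gives $\Gamma=\Gamma_T$. Define a homomorphism $\chi:\Gamma\to{\mathbb R}$ by $\chi(g)=\log|l/j|$ if $g\gamma^jg^{-1}=\gamma^l$. It vanishes on $\Gamma_w$ for $w\in T$. On the resolution, the divisor $\sum\chi(\mu_C)C$ is numerically trivial and disjoint from the preimage of $T$. By the Hodge index theorem it is zero. Since $q(Z)=0$, we get $\chi=0$. As $\Gamma$ is finitely generated, some power of $\gamma$ generates an infinite cyclic normal subgroup. \eop

\section{Local cases}

For a boundary curve $S$, let $x_0(S)$ be the largest $x$ for which $D-xS$ is pseudo-effective.

\begin{Lemma}\label{sixth}
Suppose that $x_0=x_0(S)<1/6$. Then there is a birational morphism $W\to W'$, not contracting $S$, such that $W'$ has Picard number 1, the pair $(W',\Delta')$ is log canonical, and $D'=K_{W'}+\Delta'\equiv x_0S$. Moreover $\mu_S$ is almost central.
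\end{Lemma}

\pf Run the $(D-S)$-minimal model program with scaling of $S$. Every contracted curve has positive intersection with $S$, so it is not $S$. We reach a Mori fiber space $W'$ such that $(W',\Delta'-x_0S)$ is log canonical and $D'-x_0S$ is trivial on the fibers.

Numbers from $\{1/2\}\cup[2/3,1]$ cannot add up to 2 if one of them lies in the open interval $(5/6,1)$. Applied to a general fiber, this shows that the base is a point. If $(W',\Delta')$ were not log canonical, we could extract a divisor computing the log canonical threshold of $S$. The coefficients of the different on that divisor would contradict the same remark.

The local description of Section 1 therefore holds along $S\subset W'$. Let $c$ be the number of points of $S^\nu$ over corners. Since $D'S>0$, formula (\ref{adj}) gives $D'S\ge c/6$. Hence $S^2>c$.

For large $i$, let $\pi$ be the $G_i$-cover of $W'$. Write $\pi^*S=\hat S_1+\dots+\hat S_d$, where the $\hat S_j$ are multiples of distinct prime divisors. These meet only over corners. A corner $w$ contributes at most $2|G_i|/|G_w|$ to $\sum_{j\ne l}\hat S_j\hat S_l$. If it contributes at all, then either it gives two points of $S^\nu$ or $|G_w|\ge2$. So $\hat S_1^2\ge|G_i|(S^2-c)/d$. The Hodge index inequality for $\hat S_1$ and $\pi^*S$ now gives Nori's bound
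$$d\le S^2/(S^2-c).$$
The meridian is central in the stabilizer of $\hat S_1$. So it has a bounded number of conjugates in $G_i$, and finitely many in $\Gamma$. \eop

From here to Lemma \ref{minus2} we make the following assumption, and show that it is contradictory.
\begin{quote}
$\Gamma$ is not virtually abelian, $S$ is a boundary curve outside the cusp cycles, and $\gamma=\mu_S$ is not almost central.
\end{quote}
Put $\delta=DS$ and $s=-S^2$. Lemma \ref{sixth} gives $x_0\ge1/6$, so $\delta\le v/x_0\le1/8$. A boundary curve with a corner and $DS>0$ has $DS\ge1/6$. Hence $S$ has no corner, and is a smooth connected component of the boundary. It is thin, so $s\ge0$. Moreover $\delta\ge1/42$, or else $\delta=0$ and $s\ge1/6$.

We blow up the corners of the other boundary curves crepantly, so that $\Gamma_w$ is abelian for every boundary point $w$. Let $x$ be the largest number for which $P=D-xS$ is nef, and put $h=PS=\delta+xs$. From $P^2\ge0$ and $v\ge DP\ge x_0h$ we get
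\begin{equation}\label{main}
2x\delta+x^2s\le v\le\frac1{48},\qquad h\le\frac18.
\end{equation}
In particular $x<1/2$.

A rational curve $C\ne S$ meeting $S$ is called {\it elementary} if it has at most two special points, or has three, two of which have $d_w=1/2$.

\begin{Lemma}\label{elem}
If $C$ is elementary, then $\delta+s\,DC/SC\ge1/6$.
\end{Lemma}

\pf The loop $\ell$ on $C$ around a point of $S$ has infinite order, while $\mu_C$ has finite order. If $C$ has at most two special points, then it has exactly two and both lie on the boundary. Their local groups are abelian and contain $\ell$. In the remaining case, $C-S$ has infinite dihedral orbifold group, so a power of $\ell$ is normalized along $C$. In both cases $S\cup C$ is thin, and therefore not big.

So $C^2<0$, and $C$ contracts to a point $o$ of a normal analytic surface on which the image $S'$ of $S$ has $S'^2\le0$. Put $x_C=DC/SC$. Then
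$$\delta+x_Cs=(D-x_CS)S=D'S'-x_CS'^2\ge D'S'.$$
The new pair is not plt at $o$, since otherwise $e(C)=\infty$. Thus some coefficient $1-1/p$ of the different on $S$ has grown to at least 1, and none has decreased. So $D'S'\ge\delta+1/p$. This is a positive number of the form $2g-1+\sum(1-1/p_j)$, and is at least $1/6$. \eop

\begin{Lemma}\label{first}
We have $s>0$, and $S$ has type $(2,3,7)$, $(2,3,6)$, $(2,4,4)$ or $(3,3,3)$. There is a smooth curve $E$ of type $(\alpha,\beta,\infty)$, with $PE=0$, which meets $S$ once, transversally and at a smooth point of $W$. The curve $E\cup\Delta$ is locally toric along $E$. Putting $m=e(E)$, $t=-E^2$ and $\epsilon=1-1/\alpha-1/\beta$, we have $t>0$, $\epsilon\ge1/6$ and
$$\frac16\Bigl(1+\frac1m\Bigr)\le x=\epsilon+\frac tm<\frac38.$$
\end{Lemma}

\pf There is a contractible extremal ray on which $P$ vanishes and $S$ is positive. The Picard number exceeds 1, as $s\ge0$. If the ray defined a $\PP^1$-fibration, then $0<x<1/2$ would force its general fiber to meet $\Delta$ in three points, contrary to Lemma \ref{three}. So the ray is spanned by a curve $E$ with $t=-E^2>0$. By (\ref{adj}),
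\begin{equation}\label{sum}
\sum_w\bigl(d_w-x(SE)_w\bigr)=2-2g(E^\nu)-t/m<2,
\end{equation}
and each special point contributes at least $1/2$. Since $h\le1/8$, Lemma \ref{elem} shows that $E$ is not elementary. So $E$ is rational with exactly three special points, each contributing less than 1. By inversion of adjunction, $E$ is smooth and $E\cup\Delta$ is toric at these points.

We have $x\,SE=DE=\epsilon(E)+t/m$. If $E$ meets $S$ more than once, this gives $x>1/4$. If it meets $S$ once, at a singular point of order $k\ge1$, then
\begin{equation}\label{once}
x=k\epsilon+kt/m,\qquad kt\in\ZZ/{\rm lcm}(\alpha,\beta),
\end{equation}
where the last expression means the integer multiples of $1/{\rm lcm}(\alpha,\beta)$. This gives $x\ge(1+1/m)/6$. In any case $x>1/6$, so $\delta<1/16$. Thus either $\delta=0$, or $S$ has type $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ or $(2,3,9)$.

On the minimal resolution $\tilde W$, the self-intersection of $S$ is the integer $-s-\sum\theta_j$. Here $\theta_j\in[0,1)$ has as denominator the order of the $j$-th singular point on $S$.

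Suppose that $s=0$. In the four types above, integrality leaves either no singular point (put $k=1$) or two of the same order $k$. So $kS$ is a fiber of a $\PP^1$-fibration, of $D$-degree $k\delta$. If $k\delta<1/6$, Lemma \ref{three} applies. The only other case is $(2,3,9)$ with $k=3$. There $m\le3$, so $x\ge2/9$, contrary to (\ref{main}). Hence $s>0$. In the four types it follows that $s\ge\delta$. Now (\ref{main}) gives $x<3/8$ in all cases.

Suppose that $E$ meets $S$ three times. Then $m\le3$, and either $SE\le5/2$ and $DE>1$, or $SE=3$ and $DE\ge4/3$. Both give $x>3/8$. Suppose that it meets $S$ twice. If $SE\le4/3$, we use $DE>1/2$. If $SE=3/2$, then $m\le4$ and $DE\ge5/8$. Again $x>3/8$. If $SE=2$, then $x\ge(1+1/m)/4$, so $m>1$ and the type of $S$ has two entries equal to $m$. Then $m\le4$ and $s\ge1/m$, contrary to (\ref{main}). So $E$ meets $S$ once. If $k\ge2$, then $m\le4$ and (\ref{once}) gives $x\ge3/8$. Hence $k=1$.

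Thus $m$ is 1 or an entry of the type of $S$, and the denominator of $s$ divides the least common multiple of the other entries. The following lower bounds contradict (\ref{main}), and remove the remaining unwanted types.
$$\begin{array}{l|c|c|c|ccc}
S&\mbox{elliptic},\ (2,2,2,2)&(2,3,9)&(2,4,5)&\multicolumn{3}{c}{(2,3,8)}\\ \hline
m&\le2&\le9&\le5&\le2&3&8\\
x\ge&1/4&5/27&1/5&1/4&2/9&3/16\\
s\ge&1/2&1/18&1/20&1/24&1/8&1/6
\end{array}$$
\eop

\begin{Lemma}\label{cusp}
The case $\{\alpha,\beta\}=\{2,3\}$, $t=1/6$ does not occur.
\end{Lemma}

\pf Here $4/21\le x\le1/3$, so $s<0.6$. The curve $E$ passes through singular points of types $\frac12(1,1)$ and $\frac13(1,1)$. It contracts to a smooth point of a surface $W'$. The image $S'$ of $S$ has an ordinary cusp there, and $S'^2=6-s$.

On the minimal resolution of $W'$, the curve $S'$ has trivial dualizing sheaf. Since $q=0$, its generator lifts. So $K_{W'}+S'$ is linearly equivalent to an effective divisor which meets $S'$ exactly at the singular points of $W'$ on $S'$. Let $C$ be a component of this divisor through such a point of the largest order $k$. It misses the cusp, so we may regard it on $W$. Put $y=SC$. Then $1/k\le y\le2+\delta$, and $PC\le PD\le v$. By the Hodge index theorem on $W'$,
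\begin{equation}\label{upper}
\epsilon(C)\le xy+\frac1{48}+\frac{y^2}{6-s}.
\end{equation}

Suppose that $C$ is not elementary, so that $\epsilon(C)\ge1/6$. If $k=2$, then $s=1/2$. By (\ref{main}), $m\ge6$. So $x\le7/36$ and $y=1/2$, and (\ref{upper}) gives $\epsilon(C)<1/6$.

Let $k\ge3$. A branch $w$ of $C$ through a singular point of order $k_w$ on $S$ has
$$d_w\ge1-1/k_w+(SC)_w\ge1.$$
If there is one such branch, then $\epsilon(C)\ge\max(1/6,\,y-1/6)$. If there are several, then $\epsilon(C)\ge\max(1/2,\,y-1/3)$. In both cases
$$\epsilon(C)\ge\max(1/6,\ y/2,\ y-1/3).$$
But the convex function $y/3+1/48+y^2/5.4$ is smaller than the right side at $y=0$, $1/3$, $2/3$ and $2.1$. So it is smaller on the whole interval, contrary to (\ref{upper}).

Hence $C$ is elementary. Lemma \ref{elem} and (\ref{main}) give
$$\frac16\le h+\frac{s\,PC}y\le\frac vx+\frac{kv^2}{x^2}.$$
For $m\ge6$, $m=4$ and $m\le3$, the least favourable values of $(x,k)$ are $(4/21,3)$, $(5/24,4)$ and $(2/9,7)$. In each case the right side is less than $0.16$. \eop

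If $m=1$, then $x\ge(1-1/\alpha)(1-1/\beta)$, and $x<3/8$ leaves only the case just excluded. So $m\ge2$, and (\ref{once}) now gives
$$x\ge\frac16+\frac1{3m}.$$
We insert this in (\ref{main}), using the condition on the denominator of $s$. The cases which survive are collected in the following table. In each of them $S$ is a $(-1)$-curve on $\tilde W$. So the two special points of $S$ outside $E$ have $\theta_1+\theta_2=1-s$.
$$\begin{array}{cccl}
\mbox{type of }S&m&s&(\theta_1,\theta_2)\\ \hline
(2,3,7)&7&1/6&(1/2,\,1/3)\\
(2,3,7)&3&1/14&(1/2,\,3/7)\\
(2,3,6)&6&1/6&(1/2,\,1/3)\\
(2,3,6)&6&1/3&(0,\,2/3)\\
(2,3,6)&3&1/6&(0,\,5/6),\ (1/2,\,1/3)\\
(2,3,6)&2&1/6&(0,\,5/6),\ (1/3,\,1/2),\ (2/3,\,1/6)\\
(2,4,4)&4&1/4&(0,\,3/4),\ (1/2,\,1/4)
\end{array}$$
In every case one $\theta_j$ equals $1-1/k$ with $k\ge2$. The corresponding point $p$ is an $A_{k-1}$-singularity. Let $p'$ be the other point.

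Let $\tilde B\subset\tilde W$ be the union of $\Delta$ and the exceptional curves. Besides $E$, the curve $S$ meets two branches of $\tilde B$: a $(-2)$-curve $b$ over $p$, and a curve $a$ at $p'$. Besides $S$, the curve $E$ meets two branches $a'$ and $b'$. Each of $a$, $a'$, $b'$ is an exceptional curve or a mirror, and $\mu_{a'}$, $\mu_{b'}$ have finite order. The curves $a'$ and $b'$ are distinct, since otherwise $\alpha=\beta$, $t\ge1$ and $x>3/8$.

Two remarks will be used on various smooth models. First, if the branch locus has normal crossings along a smooth rational curve $C$, and $C_j$ are the branches crossing it, then
\begin{equation}\label{rel}
\prod_j\mu_{C_j}=\mu_C^{-C^2}.
\end{equation}
If $C$ lies over $p$ or $p'$, we may apply $\lambda$ to this relation. We write $\lambda(C)$ for $\lambda(\mu_C)$.

Second, suppose that a thin curve supports a fiber of a ruling. This is the case for chains with self-intersections $(-1,-2,\dots,-2,-1)$ or $(-2,-1,-2)$. Then it cannot be {\it prolonged}: no further curve can cross it normally with meridian commensurable to $\gamma$. Indeed, after resolving the branch locus along the new curve, the union would be thin and big.

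\begin{Lemma}\label{minus1}
$E$ is not a $(-1)$-curve on $\tilde W$.
\end{Lemma}

\pf Suppose it is. After contracting $S$ and $b$, the curve $E$ has self-intersection 1, and defines a birational morphism to $\PP^2$. So $\tilde W$ dominates a twice blown-up plane $V$, isomorphically near $E\cup S\cup b$. The pencil $|S+E|$ is a ruling of $V$. A curve disjoint from $E\cup S\cup b$ is contracted in $V$. Hence the branch locus on $V$ lies in the union of $E$, $S$, $b$, $a$, $a'$, $b'$ and at most one more curve $M$, which meets $b$. The curves $a$, $a'$, $b'$ have total degree 3 over the base.

{\it Case I.\/} Assume $k\ge3$. No mirror passes through $p$, and $M$ is the second curve of the $A_{k-1}$-chain. It is a fiber of $V$. We have $\lambda(b)=1-1/k$ and $\lambda(M)=1-2/k$. The branch locus acquires normal crossings along $M$ after $j\le2$ blow-ups over one point $z$. The case $j=2$ occurs only if $a$ coincides with one of $a'$, $b'$, say with $a'$, and this mirror $R$ is a bisection tangent to $M$.

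If $j=0$, the thin chain $S+b+M$ is big. If $j=1$, it supports a fiber. By (\ref{rel}), the values of $\lambda$ on the other neighbours of $M$ add up to $-1/k$. So the chain can be prolonged, which is impossible.

Let $j=2$. Denote the new $(-1)$-curve by $C$ and the new $(-2)$-curve by $N$. By (\ref{rel}), $\lambda(C)=1-3/k$, and $\mu_N^2$ equals $\mu_C$ up to a commuting element of finite order. If $k>3$, then $N$ prolongs the chain $S+b+M+C$.

There remains $k=3$, which is the fourth line of the table. Here $x\le1/4$ and $R$ has order 2. So $E$ has type $(2,3,\infty)$ with $t=1/3$, and $b'$ is the first curve of an $A_2$-chain. From $\mu_{b'}^3=\mu_E^2$ and $m=6$ we get $\mu_{b'}^2\ne1$. On $\tilde W$, the curve $M$ has self-intersection $-2$ and meets no component of $\tilde B$ except $b$. Therefore $b'$ passes through $z$, and $\mu_C=1$. So $\mu_N^2=\mu_{b'}\ne1$.

After the blow-ups over $z$ we have $b'^2=0$ and $b'R=2$. To reach $\tilde W$, exactly two more points on $b'$ are blown up, and this separates $b'$ from $R$. On $\tilde W$, the curve $b'$ meets only one component of $\tilde B$ besides $E$. If $b'$ crossed $R$ at two points, both exceptional curves would have meridian $\mu_{b'}\mu_R\ne1$, which is impossible. So $b'\cap R$ is one point $z'$. Let $N'$ be the curve obtained by blowing it up. Either $z'$ is a double point of $R$, or $R$ is tangent to $b'$. In the tangent case $N$ still meets $b'$ on $\tilde W$. Then the second exceptional curve over $z'$ has trivial meridian, and (\ref{rel}) gives $\mu_{N'}^2=1$.

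Now blow up $z'$ and contract the fiber through it, whose meridian is trivial. Then $b^2=-1$. The local group at the new point of $b$ is abelian in the first case. In the tangent case it is generated by two elements of order at most 2 with product $\mu_b^{-1}$. In both cases it normalizes $\langle\mu_b\rangle$. So $S+b$ is a thin fiber, and $M$ prolongs it. This is a contradiction.

{\it Case II.\/} Assume $k=2$. Then $a$ is exceptional, and $\theta=\lambda(a)$ is $1/3$, $3/7$ or $1/4$. The curve $M$ exists only when $(\theta_1,\theta_2)=(1/3,1/2)$, and is then a mirror of order 3. It differs from $a'$ and $b'$, since otherwise $m=2$ would give $x\ge5/12$. Thus in $\PP^2$ the curve $a$ is a conic, and $a'$, $b'$, $M$ are lines. On $V$ we have
$$a^2=2,\qquad aa'=ab'=2,\qquad aM=1.$$
Blow up until the branch locus has normal crossings along $a$. Then $a^2\ge-2$, with equality only if $a'$ and $b'$ are both tangent to $a$.

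If $a^2\ge0$, then $S+a$ is thin and big. Otherwise, by (\ref{rel}), the values of $\lambda$ on the neighbours of $a$ other than $S$ add up to $-a^2\theta-1\ne0$. If $a^2=-1$, one of them prolongs $S+a$. If $a^2=-2$, then $\lambda(C)\ne0$ for the $(-1)$-curve $C$ over one of the tangency points. As in Case I, the adjacent $(-2)$-curve over that point prolongs $S+a+C$. \eop

\begin{Lemma}\label{minus2}
$E$ cannot have self-intersection less than $-1$ on $\tilde W$.
\end{Lemma}

\pf Otherwise $t\ge1/\alpha+1/\beta=1-\epsilon$. By (\ref{main}), this leaves only the third line of the table, with $\{\alpha,\beta\}=\{2,3\}$ and $t=5/6$. Then
$$x=11/36,\qquad h=11/216.$$
On $\tilde W$ we have $E^2=-2$ and $a^2=-3$, and $a$ meets no component of $\tilde B$ except $S$. The curve $a'$ lies over an $A_1$-point, and $b'$ over an $A_2$-point. The divisor $E+2S+b$ is a fiber of a ruling, of $P$-degree $2h=11/108$. The horizontal components of $\tilde B$ are the bisection $a$ and the sections $a'$, $b'$.

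In the other fibers, contract $(-1)$-curves disjoint from $a$ as long as possible. Then $K+a$ is nonnegative on each fiber component and has degree 0 on a fiber. So it is numerically a multiple of the fiber. Thus the reducible fibers consist of $(-1)$-curves meeting $a$ once and $(-2)$-curves disjoint from $a$. From $(K+a)^2=0$ we get $K^2=1$. So the other fibers account for five blow-ups of a $\PP^1$-bundle.

The pull-back of $P$ to $\tilde W$ is the canonical divisor plus an effective divisor, in which $a$ and $b'$ have coefficients $(2-x)/3=61/108$ and $5/9$. Its image on the contracted surface is nef. A vertical $(-1)$-curve meeting $b'$ would have degree at least $-1+61/108+5/9=13/108$. This exceeds the degree of a fiber. So no vertical $(-1)$-curve meets $b'$.

Since five is odd, some reducible fiber is not the chain $(-2,-1,-2)$. It has either two $(-1)$-curves of multiplicity 1, or one of multiplicity 2. Each has a single neighbour in the fiber. At least one of them, say $C$, misses $a'$. Its meridian is trivial, so its neighbour $N$ has $\mu_N=\mu_a^{-1}$. After contracting $C$, the chain $b+S+a$ is a thin fiber prolonged by $N$. \eop

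\begin{Proposition}\label{va}
The group $\Gamma$ is virtually abelian.
\end{Proposition}

\pf Suppose not, and return to the surface $W$ of Lemma \ref{model}. By Lemmas \ref{minus1} and \ref{minus2}, all boundary curves outside the cusp cycles have almost central meridians. By Lemma \ref{central}, some cusp cycle $\Theta$ has a meridian which is not almost central.

The local fundamental group of a cusp is $\ZZ^2\rtimes\ZZ$ with hyperbolic monodromy, and the meridians lie in $\ZZ^2$. The elements of $\ZZ^2$ with almost central image form a saturated invariant sublattice. For $\Theta$ this sublattice is therefore zero.

Let $x$ be the largest number for which $D-x\Theta$ is nef. Since $v\ge x^2/2$, we have $x<1/4$. As in Lemma \ref{first}, we find a curve $E$ with $E^2<0$ and $DE=x\,\Theta E>0$, which has at most three special points by (\ref{sum}). Also $m=e(E)\le2$, since $I\le2$.

If there are three special points, they are toric, and the computation leading to (\ref{once}) gives $x\ge1/4$. This includes the type $(2,2,\infty)$, where $kt\ge1/2$. Otherwise there are two, both on the boundary. The loop around them is not almost central, so both lie on cusp cycles. Hence $2DE$ and $2\Theta E$ are positive integers. By (\ref{adj}), $DE>\epsilon(E)\ge\Theta E-2$. So $\Theta E\le DE+3/2\le4DE$, and again $x\ge1/4$. \eop

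\section{Bounds of automorphism groups}

This section is independent of the limit construction. Let $f:X\to\PP^1$ be a relatively minimal fibration of genus $g$, where $X$ is of general type and $\pi_1^{\rm alg}(X)=1$. For a group $G$ of automorphisms of $f$, write
$$1\longrightarrow K\longrightarrow G\longrightarrow H\longrightarrow1,\qquad H\subset\Aut(\PP^1).$$
We assume that $H$ is cyclic of order $n$ or dihedral of order $2n$, with $n\ge3$, and that it preserves $\{0,\infty\}$. Then $|G|\le2n|K|$, and each $H$-orbit in $\CC^*$ has at least $n$ points.

\begin{Lemma}\label{noniso}
If $f$ is not isotrivial, then $|G|\le43.2\,K_f^2$.
\end{Lemma}

\pf Let $Q\to\PP^1$ be a smooth model of $X/K$, and $R$ the reduced horizontal branch curve. If $R$ has at most double points, then $(Q,\frac12R)$ is canonical, and its pluricanonical forms lift to $X$. If moreover $K_{Q/\PP^1}+\frac12R$ has positive degree on the fibers, Riemann--Roch gives
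\begin{equation}\label{half}
K_f^2\ge|K|\,(K_{Q/\PP^1}+{\textstyle\frac12}R)^2.
\end{equation}

{\it Case I.\/} The quotient fiber is $\PP^1$ with four branch points, of orders $e_1,\dots,e_4$. Their $j$-invariant is nonconstant and $H$-invariant, so it has degree at least $|H|$. On the universal curve over $\overline M_{0,4}$, with sections $\sigma_l$,
$$\Bigl(\omega+\sum(1-1/e_l)\sigma_l\Bigr)^2=1-\sum e_l^{-2}\ge\frac5{36}.$$
The relative canonical class of a semistable model is the pull-back of this divisor. The map from $\overline M_{0,4}$ to the $j$-line has degree 6. By Theorem \ref{slope}, $K_f^2\ge5|G|/216$, as required.

In the other cases we show that $K_f^2\ge n|K|/18$, which is stronger.

{\it Case II.\/} The quotient fiber is $\PP^1$ with $N\ge5$ branch points. We compute as in the canonical resolution of a double cover. Choose a $\PP^1$-bundle $Q$ for which $\partial=(K_{Q/\PP^1}+R)R$ is least. All multiplicities of $R$ are at most $N/2$, since otherwise an elementary transformation lowers $\partial$. Blow up successively the points of multiplicity $m_l\ge3$. The square in (\ref{half}) is then
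$$\frac{N-4}{4(N-1)}\,\partial-\sum_l\frac{(m_l-2)^2}4.$$
The number $\partial$ is a sum over the fibers of nonnegative integers, which are positive where $R$ is not \'etale. A blow-up lowers the local term by $m_l(m_l-1)$. Since $N\ge2m_l$,
$$\frac{N-4}{4(N-1)}\,m_l(m_l-1)-\frac{(m_l-2)^2}4\ge\frac14.$$
So each fiber over which $R$ is not \'etale contributes at least $1/16$. A nonconstant cross-ratio cannot omit $0,1,\infty$ on a finite \'etale cover of $\CC^*$. Hence the pointed fiber has bad reduction on some $H$-orbit in $\CC^*$, and $K_f^2\ge n|K|/16$.

{\it Case III.\/} The quotient fiber has positive genus. Take $Q$ relatively minimal. Then $K_{Q/\PP^1}$ is nef, and $K_f$ is its pull-back plus the ramification divisor.

Suppose that $Q$ has a singular fiber over $\CC^*$. If the genus is at least 2, Theorem \ref{slope} gives $K_f^2\ge n|K|/5$. If it is 1, then $K_{Q/\PP^1}$ is numerically $a$ times a fiber, with $a\ge n/12$. So $K_f^2\ge a(2g-2)\ge\frac23a|K|$, unless $R$ is a section. For a section, (\ref{half}) gives $K_f^2\ge\frac34a|K|$.

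Suppose that $Q$ is smooth over $\CC^*$. Then it becomes a product there after a cyclic base change. The normalization of $R$ must ramify over $\CC^*$. Otherwise its components would become constant sections, and $f$ would be isotrivial. Let $C\subset X$ be a curve over $R$, with inertia of order $e_C$. Let $r_C$ be the degree of the ramification divisor of $C^\nu\to\PP^1$. Since $K_f$ is nef and $K_f-C$ is pseudo-effective, $K_fC\ge C^2$. Thus $2K_fC\ge(K_f+C)C\ge r_C$, and
$$K_f^2\ge\sum_C(e_C-1)K_fC\ge\frac14\sum_Ce_Cr_C\ge\frac{n|K|}4.$$
\eop

Now let $f$ be isotrivial, with smooth fiber $F$. A singular fiber has a monodromy $\phi\in\Aut(F)$, of some order $N\ge2$, which centralizes $K$. The product-quotient model has a cyclic singularity of order $n_p$ for each branch point $p$ of order $n_p$ of $F\to F/\langle\phi\rangle$. Its resolution lowers $K^2$ by a number $k_p\le(n_p-2)^2/n_p$. Therefore $K_f^2=\sum\kappa(\phi)$, summed over the singular fibers, where
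\begin{equation}\label{kappa}
\kappa(\phi)=4(g-1)\Bigl(1-\frac1N\Bigr)-\sum_pk_p+\#\{\mbox{curves contracted afterwards}\}.
\end{equation}
Apply Theorem \ref{slope} to a fibration all of whose singular fibers have monodromy $\phi$. It shows that $\kappa(\phi)$ is at least $(g-1)/(2g+1)$ times the number $e_F$ of such a fiber.

\begin{Lemma}\label{iso}
Suppose that $\langle\phi\rangle$ does not act freely, and $|K|\ge24\kappa(\phi)$. Then $F$ is the curve $y^2=x(x^4-1)$, $\phi$ is its hyperelliptic involution, $|K|=48$ and $\kappa(\phi)=2$.
\end{Lemma}

\pf We may replace $K$ by $K\langle\phi\rangle$, so that $\phi$ is central in $K$. Recall that abelian subgroups of $\Aut(F)$ have order at most $4g+4$.

If $N=2$, then $\kappa=2g-2$. If $F/\langle\phi\rangle$ is not rational, Hurwitz's formula gives $(2g-2)(1-1/N)\ge\sum k_p$, so $\kappa\ge(2g-2)(1-1/N)$. In both cases $|K|\ge32(g-1)$. So $K$ has signature $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ or $(2,3,9)$. Some power $\psi$ of $\phi$ has prime order and a fixed point. It is a power of one of the three standard generators. It does not generate the same subgroup as that generator, since $K$ is not abelian. So $K/\langle\psi\rangle$ is a quotient of the triangle group $(2,3,4)$, $(2,2,5)$ or $(2,3,3)$, and $|K|\le48$, 20 or 36 respectively. As no curve of genus 2 has an automorphism of order 9, only $g=2$, $|K|=48$ is possible. This is the stated curve, and the center of $K$ is generated by its hyperelliptic involution.

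There remains the case $F/\langle\phi\rangle=\PP^1$, $N\ge3$. The singular fiber has $e_F\ge2g$, so
$$|K|\ge48g(g-1)/(2g+1).$$
For $g=2$, the groups of order at least 20 have center of order 2, which is impossible here. For $g\ge3$ we get $|K|>8g+8$, so $K/\langle\phi\rangle$ is neither cyclic nor dihedral. Also $|K|>20(g-1)$, so the signature is $(2,3,l)$ with $l\le14$, or $(2,4,5)$, $(2,4,6)$, $(3,3,4)$. It must arise from $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ by multiplying the entries by numbers with least common multiple $N$. For $g\ge3$ this leaves only $(2,3,12)$, in two ways.
\begin{itemize}
\item $N=3$, $g=4$, $|K|=72$, with six fixed points. Then (\ref{kappa}) gives $\kappa\ge6$.
\item $N=4$, $g=3$, $|K|=48$, with four fixed points. Each $k_p$ is 0 or 1. If all are 1, the central component is a $(-1)$-curve. So $\kappa\ge3$.
\end{itemize}
Both contradict $|K|\ge24\kappa$. \eop

\begin{Proposition}\label{pencil}
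For each $g$ there is $c_g<48$ such that either $|G|\le c_gK_f^2$, or $n$ is even, $|G|=96n$, and $X$ is given by one of the two equations of Definition 0.1.
\end{Proposition}

\pf By Lemma \ref{noniso} we may assume that $f$ is isotrivial. It has a singular fiber over $\CC^*$, since otherwise $X$ is ruled. No fiber over $\CC^*$ is multiple, because its $H$-orbit would give an \'etale cover of $X$. So the monodromy groups of these singular fibers do not act freely.

For fixed $g$ there are finitely many values of $|K|/\kappa(\phi)$. By Lemma \ref{iso}, the first alternative holds unless $H$ is dihedral and the singular fibers over $\CC^*$ form one orbit of length $n$, of the kind described there. In that case $|K|=48$, and every monodromy is trivial or hyperelliptic. The points $0$ and $\infty$ have the same monodromy, and the number of singular fibers is even. This gives the two equations. \eop

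\section{Virtually abelian automorphism groups}

We return to the extremal sequence and to the surface $W$ of Lemma \ref{model}.

\begin{Proposition}\label{inv}
For large $i$, the surface $X_i$ has a $G_i$-invariant rational pencil whose geometric genus does not depend on $i$.
\end{Proposition}

\pf By Proposition \ref{va}, $\Gamma$ is finitely presented. So $G_i=\Gamma/N_i$ for large $i$, and $\Gamma$ is infinite. Each nontrivial element of $\Gamma$ eventually lies outside $N_i$. Hence $N_i$ is eventually torsion free and centralizes a fixed abelian normal subgroup of finite index. By Schur's theorem it is then abelian. Fix one such $A=N_{i_0}\cong\ZZ^r$, and let $\pi:\hat W\to W$ be the corresponding cover. Its irregularity is 0.

Write the pull-back of the boundary as $\sum\hat S_j$, where $\hat S_j=n_jS_j$ with $S_j$ prime. Let $\gamma_j\in A\otimes\QQ$ be the meridian of $S_j$ divided by $n_j$. The $\gamma_j$ are nonzero and span $A\otimes\QQ$. Every $\xi\in{\rm Hom}(A,\ZZ)$ is, up to a multiple, the winding number of a rational function with divisor $\sum\xi(\gamma_j)\hat S_j$. We call these functions units. In particular,
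\begin{equation}\label{bal}
\sum_l(\hat S_j\hat S_l)\gamma_l=0\qquad\mbox{for every }j.
\end{equation}

Suppose that the units generate a field of transcendence degree 1. They define an invariant pencil, which descends to $W$. The units are constant on its members. So the image in $\Gamma$ of the fundamental group of a general member, with the branch points removed, meets $A$ trivially. It is finite, and injects into $G_i$ for large $i$. The induced pencils on the $X_i$ thus have a fixed genus. They are rational since $q(X_i)=0$.

It remains to exclude transcendence degree 2. In that case $r\ge2$, and the boundary of $\hat W$ is big. By (\ref{bal}), none of its connected components is negative definite. So it is connected, by the Hodge index theorem, and it is reducible. Consequently there are no curves $\Theta$, and each boundary curve $S$ of $W$ has a corner. Thus $DS\ge1/6$, and $x_0(S)\le v/DS\le1/8$.

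Choose a $\Gamma$-invariant Euclidean norm on $A\otimes{\mathbb R}$, and take $S$ so that the $|\gamma_j|$ over it are maximal. Replace $W$ by the surface $W'$ of Lemma \ref{sixth}. The boundary upstairs is still connected, and (\ref{bal}) still holds. Let $c$ be as in that lemma, and let $S_1,\dots,S_d$ lie over $S$. Define
$$\nu=\frac1{\deg\pi}\sum_{j\ne l\le d}\hat S_j\hat S_l,\qquad
\nu'=\frac1{\deg\pi}\sum_{j\le d<l}\hat S_j\hat S_l,$$
where the first sum is over ordered pairs in $\{1,\dots,d\}$. As in Lemma \ref{sixth}, $\nu+\nu'\le c$. Taking norms in (\ref{bal}) gives
$$S^2\le2\nu+\nu'\le2c.$$
If $S^2=2c$, then $\nu'=0$ and adjacent components have opposite vectors, so $r=1$. Hence $S^2<2c$, and $0<D'S=x_0S^2<c/4$. By (\ref{adj}), $S$ has type $(2,3,\infty)$. So $c=1$ and $S^2\ge4/3$. The only corner on $S$ must then have both axes over $S$. Thus $\nu'=0$, and $\hat S_j^2>0$ for all $j$.

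Any two of the $S_j$ now meet, and all intersection points lie over the same corner. So $\Gamma$ is transitive on pairs of the $S_j$, and $\hat S_j\hat S_l$ is the same for all $j\ne l$. The $\gamma_j$ are not all equal, so (\ref{bal}) shows that $\hat S_j^2$ has this value too. Hence the $\hat S_j$ are numerically equivalent, and so $\QQ$-linearly equivalent. It follows that $r=d-1$ and $d\ge3$.

If $d=3$, consider the decomposition group of $S$ in $\Gamma$, modulo $\langle\mu_S\rangle$. It is a quotient of the orbifold group $\ZZ/2*\ZZ/3$ of $S$. It is infinite and virtually cyclic, because $r=2$ and $\gamma_1,\gamma_2$ are independent. But $\ZZ/2*\ZZ/3$ maps onto neither $\ZZ$ nor the infinite dihedral group.

If $d\ge4$, take units $u$, $u'$ whose divisors are positive multiples of $\hat S_1-\hat S_3$ and $\hat S_2-\hat S_3$. They are algebraically independent, as one sees near $S_1\cap S_2$. So $\omega=d\log u\wedge d\log u'$ is a nonzero section of $K_{\hat W}+\sum S_j=\pi^*D'$. For $j\ge4$, the inertia group of $S_j$ preserves every $S_l$, since it fixes a point of $S_j\cap S_l$. Hence it fixes $\omega$. The form $\omega$ is regular along $S_j$, so as a logarithmic form it vanishes there to order at least $n_j$. Therefore $x_0\ge1-3/d\ge1/4$, a contradiction. \eop

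\noindent{\bf Proof of Theorem \ref{T2}.} Suppose the theorem is false. Then for each $i$ there is a surface $Y_i$ with finite $\pi_1^{\rm alg}$, with $K^2\ge i$ and $|\Aut(Y_i)|>(48-1/i)K^2$, which is in neither of the last two cases. Let $X_i\to Y_i$ be the maximal finite \'etale cover, and $G_i$ the group of all lifts of automorphisms of $Y_i$. This is an extremal sequence.

After passing to a subsequence and deforming equivariantly, Proposition \ref{inv} gives invariant pencils of a fixed genus $g\ge2$. Let $f_i$ be their relatively minimal models. The groups acting on the fibers are bounded. So the groups acting on the base are eventually cyclic or dihedral, of unbounded order. Since $K_{X_i}^2\ge K_{f_i}^2-8(g-1)$, we have $\limsup K_{f_i}^2/|G_i|\le1/48$. By Proposition \ref{pencil}, for large $i$ the surface $X_i$ is $\Sigma_n$ or $\Sigma'_n$, and $|G_i|=96n$. These actions are rigid (Example \ref{E1}), so the same was true before the deformation.

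Finally, the covering group of $X_i\to Y_i$ is normal in $G_i$, and its order divides $2\chi({\cal O}_{X_i})-K_{X_i}^2=6$. So its image in the octahedral group of the $x$-line is trivial. It therefore preserves the rational curve over $x=0$, and it can act freely only if it is trivial. Thus $Y_i=X_i$, a contradiction. \eop

\section{Examples}

\begin{Example}\label{E1}
Simply connected surfaces with $|G|=48(K^2+8)$ and $48(K^2+4)$.
\end{Example}

The canonical model of $\Sigma_n$ or $\Sigma'_n$ is the double cover of $\PP^1\times\PP^1$ branched along 6 lines of one ruling and $l$ lines of the other, where $l=n$ or $n+2$. Its singularities are nodes. So
$$K^2=2l-8,\qquad\chi({\cal O})=l-1.$$
The minimal model is diffeomorphic to a double cover with smooth ample branch curve, and is therefore simply connected. The branch curve is preserved by the product of the octahedral group and the dihedral group of order $2n$. The lifts form a group $G$ of order $96n$. This equals $48(K^2+8)$ for $\Sigma_n$, and $48(K^2+4)$ for $\Sigma'_n$.

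A small $G$-equivariant deformation of the canonical model is again a double cover of $\PP^1\times\PP^1$, with invariant branch curve of bidegree $(6,l)$. The octahedral group has only one semi-invariant sextic, up to scale. The dihedral group has only finitely many invariant divisors of degree $l<2n$. So the deformation is trivial. Since the moduli space of canonical models is separated, every connected equivariant family containing this surface is constant.

\begin{Example}\label{E2}
Simply connected surfaces with small $K^2$ which exceed the bound.
\end{Example}

The Fermat surface of degree $d\ge5$ has $K^2=d(d-4)^2$ and $24d^3$ automorphisms. For $d=5$ this is $600K^2$. For $d=13$ we have $K^2=1053$ and $24d^3=52728>48(K^2+8)$. So the constant in Theorem \ref{T1} satisfies $k_0>1053$.

\begin{Example}\label{E3}
Surfaces with infinite fundamental group.
\end{Example}

If $C$ is a Hurwitz curve, then $C\times C$ has $1764K^2$ automorphisms, and $K^2$ can be arbitrarily large. So the hypothesis on the fundamental group cannot be dropped.

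\end{document}
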